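# The Square of a Subcubic Planar Graph is 7-Choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen proved that if $G$ is a planar graph with maximum degree 3, then its square $G^2$ is 7-colorable. Cranston and Kim asked whether $G^2$ is 7-choosable, and Havet, van den Heuvel, McDiarmid, and Reed conjectured that it is. This was known when $G$ has no 5-cycle. We prove it for every subcubic planar graph. In fact, we show that the Alon–Tarsi number of $G^2$ is at most 7, which is best possible. The proof uses neither a computer nor the Four Color Theorem, and it gives a linear-time coloring algorithm.

## 1 Introduction

The *square* $G^2$ of a simple graph $G$ is formed by joining every two vertices at distance at most 2. A graph is *subcubic* if its maximum degree is at most 3. It is *$k$-choosable* if it can be properly colored from any lists of size $k$, and $\chi_l$ denotes the least such $k$.

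**Conjecture** (Wegner [14]). *If $G$ is planar with maximum degree $\Delta$, then $\chi(G^2)$ is at most $7$ for $\Delta=3$, at most $\Delta+5$ for $4\le\Delta\le7$, and at most $\lfloor 3\Delta/2\rfloor+1$ for $\Delta\ge 8$.*

A proof for sufficiently large $\Delta$ has recently appeared [15]. The case $\Delta=3$ was proved by Thomassen [13], using the Four Color Theorem, and by Hartke, Jahanbekam, and Thomas [4], using a large computation.

Cranston and Kim [3] showed that $\chi_l(G^2)\le8$ for every connected subcubic graph except the Petersen graph. They asked whether 7 suffices when $G$ is planar. This is also the first case of the list version of Wegner's conjecture, posed by Havet, van den Heuvel, McDiarmid, and Reed [5]. The bound 7 was proved for girth at least 7 in [3], for girth at least 6 by Kim and Lian [7], for graphs without 4-cycles and 5-cycles by Jin, Kang, and Kim [6], and for graphs without 5-cycles by Kim, Lian, Nakamoto, and Ozeki [9].

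We answer the question in full. Our bound holds for the Alon–Tarsi number $AT$, which was studied for a subclass of these squares in [8].

**Theorem 1.** *If $G$ is a subcubic planar graph, then $\chi_l(G^2)\le AT(G^2)\le 7$.*

The bound is sharp. Take the triangular prism and subdivide an edge that lies in no triangle; the square of the result is $K_7$. By a theorem of Schauz [10], the bound also holds for online list coloring.

We use discharging and the polynomial method, as in [9], and our rules for 3-faces and 4-faces are essentially the same as theirs. Our notation for configurations follows [4]. The main tool is a way of computing coefficients by hand. Modulo symmetric polynomials, most variables take forced values, as if $G^2$ were being 4-colored. Related connections between forced colorings and graph polynomials appear in [1] and [11].

Section 2 sets up the induction, and Section 3 deals with small edge cuts. Section 4 explains how we compute coefficients, and Section 5 lists the reducible configurations. We prove Theorem 1 in Section 6.

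## 2 Preliminaries

We identify each vertex with a variable. The *graph polynomial* of $H$ is $P_H=\prod_{uv\in E(H)}(u-v)$, defined up to sign. We write $AT(H)\le k$ if $P_H$ has a monomial with all exponents less than $k$. Alon and Tarsi [2] proved that $\chi_l(H)\le AT(H)$. Passing to a subgraph does not increase $AT$.

Throughout, $G$ is a counterexample to Theorem 1 with fewest vertices, drawn on the sphere. It is connected. A set $K\subseteq V(G)$ is *good* if $P_{G^2[K]}$ has a monomial in which each $v\in K$ has exponent $t_v\ge \deg_{G^2}(v)-6$.

**Lemma 2.** *The graph $G$ is cubic, and no good set contains both ends of an edge of $G$.*

*Proof.* Suppose that $K$ is good and $AT(G^2-K)\le7$. Replacing the variables by their reciprocals shows that $P_{G^2[K]}$ has a monomial with exponents $\deg_{G^2[K]}(v)-t_v$. The terms of $P_{G^2}$ of highest total degree in $K$ form the polynomial
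$$\pm P_{G^2[K]}\,P_{G^2-K}\prod_{v\in K}v^{\deg_{G^2}(v)-\deg_{G^2[K]}(v)}.$$
So $AT(G^2)\le7$, a contradiction.

If $v$ has degree at most 2, then $K=\{v\}$ is good. Form $G'$ by deleting $v$ and making its neighbors adjacent. If instead a good set $K$ contains an edge $uv$, form $G'$ by deleting $uv$ and then treating $u$ and $v$ in this way. In both cases $G'$ is a smaller subcubic planar graph and $G^2-K\subseteq (G')^2$. ∎

For goodness it suffices to have $t_v\ge3$ in general, $t_v\ge2$ if $v$ is on a 4-face, and $t_v\ge1$ if $v$ is on a 3-face. No 3-face shares an edge with a 3-face or 4-face, since the ends of that edge would have degree at most 6 in $G^2$ and would form a good set.

## 3 Small edge cuts

We cannot remove small edge cuts by permuting colors, so we work inside an innermost cut.

The dual of $G$ is a triangulation with minimum degree at least 3, possibly with loops and parallel edges. We continue to call its vertices *faces*, and we call its triangular regions *cells*. A *patch* is a closed disc bounded by a cycle of the dual of length at most 4. It is *rich* if its interior contains two distinct adjacent faces, and *poor* otherwise.

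**Lemma 3.** *A poor patch is one of the following: a single cell; a 3-cycle around one 3-face; two patches of these kinds glued along a chord; a 4-cycle around one 4-face.*

*Proof.* A minimal poor patch of length at most 2 would have an interior face. The edges at that face would include a loop or two parallel edges, giving a smaller such patch. So a poor patch has no loops or parallel edges. If it has no chord and is not a cell, then the neighbors of an interior face form its boundary. ∎

A rich patch is *admissible* if it has length 2, or if it has length 3 or 4 and each face on its boundary is incident with a dual edge outside the patch. Let $D$ be an inclusion-minimal admissible patch, and let $\ell$ be its length. If there is none, let $D$ be the whole sphere. Faces in the interior of $D$ are *inner*, and those on its boundary are *outer*.

**Lemma 4.** *(a) $D$ contains no chord of its boundary, and no cycle of length at most 2 other than its boundary.*

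*(b) Every 3-cycle or 4-cycle in $D$ with at most one outer face bounds a poor patch in $D$.*

*Proof.* (a) By Lemma 3, a 2-cycle bounds an admissible patch. The cell just inside an innermost loop yields a 2-cycle. A chord would split $D$ into two patches, one of which is rich and hence admissible.

(b) Otherwise the cycle bounds a rich patch in $D$. If this patch is not admissible, then two consecutive boundary edges lie on a cell outside it. This cell is in $D$, since each of these edges has an inner end. Adding the cell gives a rich patch with a shorter boundary. Repeating, we reach an admissible patch in $D$ with an inner face on its boundary. This contradicts the choice of $D$. ∎

Thus an inner face is bounded by a cycle and shares at most one edge with any other face. Its neighbors, in cyclic order, form its *ring*.

By (a), the inner neighbors of an outer face $h$ are consecutive around $h$. Let $n_h$ be their number. Then $n_h\ge1$, and $n_h\ge 2$ if $\ell=2$. The length of $h$ is at least $n_h+2$. Equality requires $\ell=2$, and it holds for at most one outer face. In particular, no outer face has length 3.

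It follows that at most one outer face has length 5 and three inner neighbors. If there is such a face, let $g$ be the middle one of these neighbors. We call $g$ *exceptional*, unless $g$ has length 4, in which case the neighbor of $g$ opposite the outer face is exceptional. So there is at most one exceptional face, and there is none unless $\ell=2$.

A *configuration* consists of an inner face $f$, its *center*, and some inner faces of its ring, its *members*. It is *clean* if both of the following hold.

- **(C1)** No 3-face is adjacent to two faces of the configuration.
- **(C2)** If exactly one ring face $g$ lies between two members, then $g$ is a member or has length at least 6. If $g$ has length 4, then its neighbor opposite $f$ has length at least 6.

**Lemma 5.** *Let $U$ be the union of the boundaries of the faces of a clean configuration. Two members meet only if they are consecutive in the ring. Vertices of $U$ at distance at most 2 in $G$ are at distance at most 2 in $U$.*

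*Proof.* By Lemmas 3 and 4 and (C1), a dual 3-cycle through two faces of the configuration bounds a cell. This gives the first claim.

A path with at most two edges lies on some face $h$. Suppose that its ends lie on faces $A$ and $B$ of the configuration, and that $h$ is not in the configuration. If $A$ and $B$ are equal or adjacent, then $h$ meets $A\cup B$ in a path with at most two edges, and we are done.

Otherwise $fAhB$ bounds a poor patch. So $h$ is the only ring face between $A$ and $B$, or $h$ is opposite $f$ across a 4-face between them. By (C2), $h$ has length at least 6, and both ends lie on a three-edge path of $h$ contained in $U$. The given path must run along this path. ∎

From now on, *$k$-face* means an inner face of length $k$.

## 4 Computing coefficients

We build a set $K$ from a *base* by adding vertices. For each added vertex $w$ we extract the coefficient of $w^t$ in $P_{G^2[K]}$, for some $t\ge3$. We may first multiply by $w$ if $w$ is on a 4-face, and by $w$ or $w^2$ if $w$ is on a 3-face, since this amounts to using a smaller exponent. If some linear combination of these operations gives a nonzero number, then $K$ is good. We ignore overall signs.

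### Bases

For a polynomial $S$ in $x_1,\dots,x_n$, let the *bracket* $\langle S\rangle$ be the coefficient of $(x_1\cdots x_n)^{n-1}$ in $S\prod_{i<j}(x_j-x_i)$. If the exponents of a monomial are a permutation of $(n-1,\dots,0)$, its bracket is the sign of the permutation. All other monomials have bracket 0. For example,
$$\langle a^2b\rangle=\langle b^2c\rangle=\langle c^2a\rangle=1,\qquad \langle ab^2\rangle=\langle bc^2\rangle=\langle ca^2\rangle=-1.$$
Antisymmetrizing shows that the bracket vanishes on multiples of the elementary symmetric polynomials $e_1,\dots,e_n$. We compute modulo these.

**One face.** A face of length $n+1\le5$ is a clique of $G^2$, so it contributes a Vandermonde determinant. Extract exponent $n$ at one vertex and $n-1$ at the others. The chosen vertex must get exponent $n$ from the determinant. So the effect is to set that vertex to 0 in the remaining factor $S$ and take $\langle S\rangle$ in the other $n$ variables.

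In cyclic order, we name the vertices $a,b,c$ for a 3-face, $a,b,c,d$ for a 4-face, and $0,a,b,c,d$ for a 5-face. In the first two cases we may choose which letter is 0.

**Two pentagons.** Let $w_0abcw_1$ and $w_0a'b'c'w_1$ be adjacent 5-faces. Extract exponent 4 at $w_1$ and 3 elsewhere. The first pentagon uses all of $w_1^4$, and then the clique $\{w_0,a',b',c'\}$ uses all of $w_0^3$. So we may set $w_0=w_1=0$ in all other factors. The other edges of the base at $w_0$ and $w_1$ give $abca'b'c'$. The result is
$$\langle (a-a')(c-c')S\rangle,$$
with the bracket taken in each triple.

### Adding vertices

A *palette* is $\{a,b,c,d\}$ if the base is one 4-face or one 5-face. It is $\{a,b,c,0\}$ or $\{a',b',c',0\}$ for the other bases. Every palette satisfies $\prod_u(1-uz)=1$ modulo our relations.

Many vertices will be replaced by *values*; base vertices have the values just given. Let $w$ be a new vertex, and let $N$ be the set of its neighbors in $G^2$ that are already present. The coefficient of $w^t$ in $w^j\prod_{u\in N}(w-u)$ is $(-1)^ie_i(N)$, where $i=|N|+j-t$. This gives four rules.

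1. If three vertices of $N$ carry three elements of a palette, then extracting $w^3$ gives $w$ the fourth element as its value. Each other $u\in N$ contributes a factor $w-u$.
2. If four vertices of $N$ carry a palette, then extracting $w^4$ gives $w$ the value 0. Again each other $u\in N$ contributes $w-u$.
3. If $|N|=3$, we may treat $w$ as a *leaf*: after all later vertices are eliminated, replace $w^j$ by $(-1)^je_j(N)$.
4. If $w$ does not occur after all later vertices are eliminated, it can contribute the factor $e_i(N)$ for any $i\le|N|-3$.

We use Rule 1 without comment. It gives the value 0 to each neighbor of a base 3-face. For a base 4-face, the third neighbors of $a,b,c,d$ have values $c,d,a,b$. For two pentagons, the third neighbors of $a,b,c$ have values $c,0,a$, and similarly with primes.

Suppose that a path $s,p,q,s'$ on a face carries a palette. We can *fill* the face by Rules 1 and 2.

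- A 6-face contributes $p-q$. The new neighbors of $s$ and $s'$ have values $q$ and $p$, respectively.
- A 5-face contributes $s-s'$, and its fifth vertex has value 0.

If $s$ already has another neighbor $u\ne p$, then its new neighbor $w$ also contributes $w-u$.

### Ears

An *ear* of size $m$ is a path $pv_1\cdots v_mq$ that completes a face. Here $p$, $q$, and their neighbors off the path are present, while the $v_i$ and their neighbors off the path are not. Write $s=v_1$, $s'=v_m$, $v_0=p$, and $v_{m+1}=q$. We add $s$ and $s'$ by Rule 1 or as leaves. When $m=3$, we count the edge $ss'$ of $G^2$ with the rest of the ear.

**Lemma 6.** *If we multiply by $M$ and extract exponent 3 at $v_2,\dots,v_{m-1}$, an ear contributes the factor below, or its mirror image for the mirror image of $M$. The two entries for $m=4$ have consistent signs.*

| $m$ | $M\mapsto$ factor |
|---|---|
| 3 | $1\mapsto(s-s')(p+q+s+s')$ |
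| 4 | $1\mapsto q-p$; $\ v_2\mapsto-(s^2+ss'+s'^2)-q(p+s+s')$ |
| 5 | $1\mapsto0$; $\ v_2\mapsto s-q$; $\ v_3\mapsto p+s-q-s'$; $\ v_2^2\mapsto(p+s)(s-q)$ |
| 5 | $v_3^2\mapsto(s+s')(p+s-q-s')$; $\ v_3v_4\mapsto(s-q)(p+s-s')$ |
| 6 | $v_2v_3\mapsto p+q+s$; $\ v_2v_4\mapsto p+q+s'$; $\ v_3^2\mapsto p+q$; $\ v_3v_4\mapsto s-s'$ |
| 7 | $v_2v_3v_5\mapsto q$, provided $p=s=s'=0$ |

*An ear of size 3 can instead contribute its* linear factor *$p-q_1-q_2$, where $q_1,q_2$ are the neighbors of $q$ off the ear.*

*Proof.* For $m=3$, apply Rule 4 to $v_2$. For the linear factor, treat $v_1$ and $v_2$ as leaves and apply Rule 4 to $v_3$. This gives $q+q_1+q_2+v_1+v_2$, in which $v_2$ becomes $-(p+q+v_1)$.

For $m=4$, apply Rule 3 to $M(v_2-v_3)$, with the sets $\{p,s,s'\}$ and $\{q,s,s'\}$.

For $m=5$, the result is a determinant with one row for each of $v_2,v_3,v_4$. The row is $(0,1,-e_1)$, $(1,-e_1,e_2)$, or $(-e_1,e_2,0)$ when the exponent in $M$ is 0, 1, or 2. The $e_i$ are evaluated at $\{p,s\}$, $\{s,s'\}$, and $\{s',q\}$, respectively.

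For $m=6$, read off the coefficients from
$$(v_2-p)(v_2-s)(v_3-s)(v_4-s')(v_5-s')(v_5-q)\,(v_3-v_4)\prod_{i=2,5}(v_i-v_3)(v_i-v_4).$$

For $m=7$, we get $q$ times the coefficient of $v_3v_4^3v_5v_6^2$ in the polynomial of the square of the path $v_2\cdots v_6$. These exponents count earlier neighbors in the order $v_2,v_3,v_5,v_4,v_6$. So the monomial arises in exactly one way. ∎

Further faces provide the multipliers $M$.

**Lemma 7.** *Suppose that a path $u_0u_1u_2u_3$ is present, and that $u_1,u_2$ are the only present vertices of a face $g$. Then $g$ can* supply *any one of the following factors:*

- *if $g$ is a 5-face: $u_0$ or $u_3$;*
- *if $g$ is a 4-face: any $u_i$, or $u_1u_2$;*
- *if $g$ is a 3-face: any monomial dividing $u_1^2u_2^2$, or $u_0+u_3$.*

*Proof.* For a 5-face, use the linear factor. The monomials in $u_1,u_2$ are permitted multiplications. For a 4-face, add the new neighbor of $u_1$ with exponent 2, which gives $u_0+u_1+u_2$. For a 3-face, add its third vertex by Rule 4, which gives $u_0+u_1+u_2+u_3$. Now take linear combinations. ∎

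## 5 Reducible configurations

A configuration is *reducible* if, whenever it is clean, it contains a good set with two adjacent vertices. By Lemma 2, $G$ has no clean reducible configuration. By Lemma 5, we need only consider adjacencies in $G^2$ that are visible within the configuration.

We write $[k:w]$ for a center of length $k$ with consecutive members whose lengths form the word $w$. A star marks a nonmember, and $k^+$ means at least $k$. **The letters $x,y,z$ always stand for 5 or 6.**

When $k\ge7$, the part of the center not on the listed members is an ear. Its end $p$ is on the first member, and $q$ is on the last. We write $g_i$ for the ring face on $v_iv_{i+1}$. Any $g_i$ used in a statement is an additional member. A face is *small* if it is a 3-face, 4-face, or 5-face.

### Configurations with a 3-face

**Lemma 8.** *The following are reducible.*

- **(T1)** $[x:3]$.
- **(T2)** A center of length at least 8, with two 3-faces joined by a path of at most three edges along it.
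- **(T3)** $[7:3]$ with a small $g_i$.
- **(T4)** $[8:3]$ with faces that together supply $v_2v_3$, $v_2v_4$, $v_3^2$, or a mirror image of one of these.
- **(T5)** $[9:3]$ with faces that together supply $v_2v_3v_5$.

*Proof.* Use a 3-face as the base, so that $(s,p,q,s')=(0,a,b,0)$. A linear form that is not a multiple of $a+b+c$ has nonzero bracket for some choice of the zero letter.

In (T1) we get $c$ or $a-b$. In (T3), the face $g_i$ supplies $v_2$, $v_3$, or $v_4$, giving $b$, $a-b$, or $a$. In (T4) we get $a+b$. In (T5) we set $a=0$ and get $b$.

For (T2), first suppose that $v_2$ is on the second 3-face. Add $v_1$ and $v_2$, and extract exponent 1 at $v_2$. This gives $a$. Otherwise the second 3-face contains $v_3v_4$. Add $v_1,\dots,v_4$, and extract exponents $1,1,3$ at $v_4,v_3,v_2$. We get in turn $v_2+v_3$, $v_2^2$, and $a$. ∎

### Configurations with a 4-face

**Lemma 9.** *The following are reducible.*

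- **(Q1)** $[4:4]$ and $[4:xy]$.
- **(Q2)** $[5:4{*}4]$, $[5:4{*}xy]$, and $[5:4{*}x7]$.
- **(Q3)** $[7^+:w]$ for $w=4x4,\ x4y5,\ 4x54,\ 4x5y,\ 4664$.
- **(Q4)** $[k:455]$, $[k:x45]$, and $[5:4k5]$ for $k\in\{7,8\}$, and also $[8:465]$.
- **(Q5)** $[7:4x]$, where one of $g_1,g_2,g_3$ is a 4-face or 5-face.
- **(Q6)** $[8:45]$ with two faces that each supply $v_3$.
- **(Q7)** $[9:455]$ with one of $g_1,g_2,g_4$ small; and $[10:455]$ with $g_1,g_5$ small and not both 3-faces.
- **(Q8)** $[7:4]$, where one of $g_1,g_3$ is a 4-face and the other is a 4-face or 5-face.

*Proof.* Use the first 4-face as the base.

**(Q1)** For a second 4-face on $bc$, its two new vertices have values $d$ and $a$ and are adjacent. Multiplying by both gives $ad(a-d)$; set $b=0$.

Now put members $x,y$ on $ab,bc$. Filling them gives $(a-b)(b-c)(a-c)$ for 66, where we set $d=0$. It gives $(a-b)(a-d)a$ for 65, where we set $b=0$. For 55, fill the first face. Continuing around the second, add one vertex by Rule 1 (value $a$, factor $a$) and the last by Rule 4 (factor $d$). We get $(c-d)ad$; set $b=0$. The four brackets have absolute values $2,6,1,1$.

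For the remaining cases with a center of length at least 7, let the center contain $ab$. A filled member on $bc$ contributes $a-d$ if it is a 5-face and $b-c$ if it is a 6-face. For a member on $da$, these two factors are interchanged.

To build $4x5$, set $c=0$ if $x=5$. The last pentagon is then attached to an edge with values $d,c$. Starting from the end with value $c$, its new vertices have values $b,a,0$ if $x=5$, and $a,b,0$ if $x=6$. The last vertex is added by Rule 2 and contributes $b$. We obtain the following data; a dot marks an entry we do not need.

| word | zero | factor | $(s,p,q,s')$ |
|---|---|---|---|
| 4 | any | $1$ | $(c,a,b,d)$ |
| 45 | any | $a-d$ | $(c,a,d,\cdot)$, with $s'=a$ if $c=0$ |
| 46 | any | $b-c$ | $(c,a,d,a)$ |
| 455 | $c$ | $b(a-d)$ | $(0,a,0,b)$ |
| 465 | any | $b(b-c)$ | $(c,a,0,\cdot)$ |
| 545 | $c$ | $b(a-d)$ | $(-a,0,d,a)$ |
| 645 | $c$ | $(a-d)^2$ | $(b,0,d,a)$ |

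In the row 545, $s$ is a leaf that will occur only linearly. With $c=0$, and $L=a,b,d$ in turn,
$$\langle b(a-d)L\rangle=1,-2,1;\qquad \langle d(a-d)L\rangle=-2,1,1;\qquad \langle(a-d)^2L\rangle=3,0,-3.\tag{1}$$

**(Q3)** For 454, set $c=0$, add $s'$, and multiply by $q$ and $s'$. This gives $(a-d)da$. For 464, the second 4-face supplies $cd$, giving $(b-c)cd$; set $a=0$.

In $x4y5$, the last face supplies $b$. With $a=0$ we get $bd^2$, $bd(b-c)$, or $b(b-c)^2$. Their brackets have absolute values $1,1,3$.

A face following $4x5$ lies on an edge with values $0,u$, where $u=a$ if $x=5$ and $u=b$ if $x=6$. A 5-face supplies $d$. A 4-face supplies $u$, and a 6-face contributes $u$ as an ear. For $x=5$, use (1). For $x=6$, set $a=0$; both brackets are $\pm1$.

In 4664, the second hexagon is an ear contributing $c-d$. Its new vertex on the center has value $a$ and lies on the last 4-face. We get $(b-c)(c-d)a$; set $b=0$.

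**(Q2)** The first configuration contains the set used for 454. For the others, set $c=0$ and fill the central pentagon on $bc$, which gives $a-d$. The remaining members lie on its edges with values $d,0$ and $0,a$.

The first of them contributes $d$ if it is a 6-face (by filling), and $b$ if it is a 5-face (as in 455). In both cases its new vertex shared with the last member has value $b$. If the last member is a 5-face, add only the new neighbor of its vertex of value $a$; Rule 4 gives $a+b$. A 6-face gives the linear factor $b$, and a 7-face gives $a-b$. All six brackets are nonzero by (1).

**(Q4)** Set $c=0$. If $k=7$, add only $s$ and $s'$, which gives the factor $s-s'$. If $k=8$, the ear gives $p-q$. Apply (1), noting that for 465 the product is $ab^2$. The configuration $[5:4k5]$ has the same faces as $[k:455]$.

**(Q5)** The ear gives $a-d$, and $g_1,g_2,g_3$ supply $a,c,d$, respectively. Setting $b=0$ gives a nonzero bracket in each case except $(a-d)^2c$, where we set $a=0$.

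**(Q6)** With $c=0$ the product is $(a-d)ad$.

**(Q7)** For length 9, the extra face supplies $v_3$, $v_4$, or $p+v_3$. Each gives $a-b$. For length 10, the two faces supply $v_3v_4$, $v_2v_4$, or $v_3v_5$, giving $b$, $a+b$, or $a$. Apply (1).

**(Q8)** If $g_1$ is a 4-face, it supplies $v_1v_2$ and $g_3$ supplies $v_5$. We get $cd(c-b)$; set $a=0$. Otherwise $g_1$ supplies $p$ and $g_3$ supplies $v_3v_4$. We get $a(c-b)(a+c-d)$; set $c=0$. Both brackets are $\pm1$. ∎

### Configurations with adjacent 5-faces

**Lemma 10.** *The following are reducible.*

- **(P1)** $[5:w]$ for $w=x5y$, $56y$, $5x77$, $5x7y$, $5x8y$, $657y$, $658y$, $57y7$, $5766$, $5866$, $577y8$, $58587$.
- **(P2)** $[9^+:555555]$.
- **(P3)** $[7:5555]$; and $[7:555]$, where $g_1$ or $g_2$ is a 4-face or 5-face.
- **(P4)** $[7:55]$, where $g_1$ is a 4-face and $g_3$ is a 4-face or 5-face.
- **(P5)** $[9:5555]$ with one of $g_1,g_2,g_3$ small.
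- **(P6)** $[9:555]$, where $g_4$ is a 3-face.

*Proof.* Use two pentagons as the base. In each case we find a product $S$ of degree 4 for which $I(S)=|\langle(a-a')(c-c')S\rangle|$ is nonzero.

To compute $I(S)$, antisymmetrize and evaluate both triples at $(1,0,-1)$. Up to simultaneous negation, only nine terms survive. So $I(S)$ is half the absolute value of the weighted sum of $S$ over these points:

| $(a,b,c)$ | $(a',b',c')$ and weight |
|---|---|
| $(1,0,-1)$ | $(0,-1,1)$: $-2$; $\ (-1,1,0)$: $-2$; $\ (-1,0,1)$: $4$ |
| $(0,-1,1)$ | $(1,0,-1)$: $-2$; $\ (-1,1,0)$: $1$; $\ (1,-1,0)$: $1$ |
| $(-1,1,0)$ | $(1,0,-1)$: $-2$; $\ (0,-1,1)$: $1$; $\ (0,1,-1)$: $1$ |

**(P1)** The center is $w_0abcw_1$. Let $h_1,h_2,h_3,h_4$ be its ring faces on $w_0a$, $ab$, $bc$, $cw_1$. We use the following factors.

- A 6-face $h_1$, as an ear, gives $X_6=(c-c')(b+b')$. Likewise a 6-face $h_4$ gives $Y_6=(a-a')(b+b')$.
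- For a 5-face $h_1$, add the neighbor of $a$ by Rule 1 and the neighbor of $a'$ by Rule 4. This gives $X_5=(c-a')(b+c')$. Likewise a 5-face $h_4$, starting at $c'$, gives $Y_5=(c-a')(a+b')$.
- Filling $h_2$ gives $B_5=c$ or $B_6=a-b$. Filling $h_3$ gives $C_5=a$ or $C_6=b-c$.
- After filling a $y$-face $h_2$, a 7-face $h_1$ is an ear of size 3. It gives $M_5=(b-c')(a+b')$ or $M_6=c'(c-b')$. Its linear factor is $L_5=a'-a$ or $L_6=a'+c$.
- After adding $h_1$ and filling a $y$-face $h_3$, a 7-face $h_2$ has linear factor $R_5=c-b$ or $R_6=b$.

In the two rows marked †, we fill $h_2$ first. The middle new vertex of $h_1$ then has five earlier neighbors, and Rule 4 gives their $e_2$. In the rows with $h_2$ and $h_3$ both 6-faces, filling the second also gives $a-c$. Every remaining factor is $p-q$ for an ear of size 4.

| $h_1h_2h_3h_4$ | $S$ | $I(S)$ |
|---|---|---|
| $5{*}{*}5$, $\ 5{*}{*}6$, $\ 6{*}{*}6$ | $X_5Y_5$, $\ X_5Y_6$, $\ X_6Y_6$ | $2,\ 1,\ 4$ |
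| $65{*}{*}$ † | $c(c-c')(b^2+bb'+b'^2)$ | 3 |
| $66{*}{*}$ † | $(a-b)(c-c')b'^2$ | 4 |
| $x77{*}$ | $X_x(c-b)c$ | 1 |
| $x7y{*}$ | $X_xC_yR_y$ | 1, 2 |
| $x8y{*}$ | $X_xC_y\,c$ | 1, 1 |
| $7y{*}6$ | $B_yL_yY_6$ | 3, 1 |
| $8y{*}6$ | $B_y(c-a')Y_6$ | 1, 3 |
| $7y7{*}$ | $B_yM_y\,c$ | 2, 3 |
| $766{*}$ | $B_6C_6(a-c)L_6$ | 6 |
| $866{*}$ | $B_6C_6(a-c)(c-a')$ | 6 |
| $77y8$ | $(a-a')C_yR_y(a-c')$ | 3, 3 |
| $8587$ | $B_5(c-a')(c-c')a$ | 2 |

A pair of values refers to $y=5$ and $y=6$; the values do not depend on $x$. In the last row the ears are added in the order $h_1,h_4,h_3$.

In the other cases the center contains $a,w_0,a'$. We extend the base by filling a pentagon on $ab$, and then one on $a'b'$.

| word | factor | $(s,p,q,s')$ |
|---|---|---|
| 55 | 1 | $(c,a,a',c')$ |
| 555 | $c$ | $(b,c,a',c')$ |
| 5555 | $cc'$ | $(b,c,c',b')$ |

**(P2)** The two end pentagons supply $a$ and $a'$, and $I(aca'c')=2$.

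**(P3)** The word 555 and its ear give $cM_5$. The face $g_1$ supplies $c$, and $g_2$ supplies $a'$. If there is a fourth pentagon on $a'b'$, add only the third neighbor of $b'$. It has value 0 and contributes $c'$. The three values of $I$ are $2,1,2$.

**(P4)** The faces supply $v_1v_2$ and $q$. So $S=ca'\bigl(c^2+cc'+c'^2+a'(a+c+c')\bigr)$, and $I(S)=1$.

**(P5)** By symmetry the face is $g_1$ or $g_2$, and it supplies $s$ or $v_3$. So $S$ is $bcc'(c-c')$ or $cc'\bigl(b^2+bb'+b'^2+c(c'+b+b')\bigr)$. In both cases $I(S)=2$.

**(P6)** The 3-face supplies $v_4^2v_5$. So $S=b'cc'(c-c')$, and $I(S)=2$. ∎

### Configurations with one 5-face

**Lemma 11.** *The configurations $[5:w]$ with $w=6666,\ 6667,\ 6676,\ 66777,\ 67677$ are reducible.*

*Proof.* Use the center $0,a,b,c,d$ as the base. The third neighbors of $b$ and $c$ have values $d$ and $a$. Those of $a$, $0$, and $d$ are leaves $r$, $u$, and $t$. Rule 3 sends their cubes to 0, and it gives
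$$(r,r^2)\to(-a-b,\ ab),\qquad (u,u^2)\to(-a-d,\ ad),\qquad (t,t^2)\to(-c-d,\ cd).$$
In every case we first fill a 6-face on $bc$, which gives $b-c$. A 6-face on $ab$ is then an ear contributing $H=(r-a)(r+2a+d)$. A 6-face on $cd$ contributes $H'=(t-d)(t+2d+a)$. We have
$$H\to-(3a^2+2ad+bd),\qquad H'\to-(3d^2+2ad+ac),$$
$$rH\to W=2a^3+3a^2b+a^2d+2abd.$$

**6667.** Put 6-faces on $cd$ and $ab$. A 7-face on $a0$ contributes $r$, and
$$\langle(b-c)(3d^2+2ad+ac)W\rangle=12+0-3+6=15.$$

**6666.** A 6-face on $a0$ has linear factor $r-a-d$. The term $(a+d)(b-c)HH'$ has bracket 0, since the even permutation $(a\,d)(b\,c)$ changes its sign. So we again get $\pm15$.

**66777.** Put a 6-face on $ab$. The 7-faces on $a0$, $0d$, $dc$ give $r$, $u-d$, and the linear factor $t-b-c$. Since $(a-c)(b-c)=3c^2+2cd+d^2$ modulo our relations, we get
$$\langle(3c^2+2cd+d^2)(a+2d)W\rangle=6-6-5=-5.$$

For the last two cases, add a 6-face on $d0$ as an ear from $d$ to $0$. Let $v$ be its vertex after $t$. A 7-face on $cd$ is then an ear of size 3 with $p=a$, $s=d$, and $q=t$. Its vertex $s'$ is a leaf with $N=\{t,d,v\}$. After eliminating $s'$, it contributes $t^2+(a+d)t+2ad+d^2+(a-d)v$. By the case $m=4$ of Lemma 6, the two faces together contribute
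$$Z=d\bigl(t^2+(a+d)t+2ad+d^2\bigr)+(a-d)(t^2+tu+u^2).$$
Rule 3 gives
$$Z\to Z_0=a^2c+2a^2d-2cd^2-d^3,$$
$$(a-u)Z\to Z_1=a^3c+2a^3d+a^2cd+2a^2d^2-4acd^2-ad^3-cd^3.$$

**6676.** With a 6-face on $ab$, we get
$$\langle(b-c)(3a^2+2ad+bd)Z_0\rangle=-2+8+0+6=12.$$

**67677.** The 7-faces on $0a$ and $ab$ give $a-u$ and the linear factor $r-b-c\to d-b$. Since $(b-c)(b-d)=3b^2+2ab+a^2$, we get
$$\langle(3b^2+2ab+a^2)Z_1\rangle=-3+6+3=6.\qquad∎$$

## 6 Planar subcubic graphs

An inner face is *short* if its length is at most 6. All other inner faces, and all outer faces, are *big*.

We first explain why the configurations used below are clean. No two 3-faces are adjacent, so (T1) shows that no 3-face is adjacent to a short face. Hence (C1) holds for every configuration with at most one big face.

Our other configurations have a 5-face $f$ as center, and any two consecutive big members include a 7-face. Suppose that a 3-face is adjacent to two members. By Lemmas 3 and 4, these members are consecutive, and the 3-face is at the far end of their common edge. Then one of them is the center of a clean (T3), whose members are the 3-face and $f$. So (C1) always holds.

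In particular, (Q1) shows that the short neighbors of a 4-face have length 5 or 6 and are not consecutive. Below, a single nonmember between two members is never small. So (C2) can fail only because of an outer face of length 5, and then the center is exceptional.

**Theorem 1.** *If $G$ is a subcubic planar graph, then $\chi_l(G^2)\le AT(G^2)\le 7$.*

*Proof.* Give each inner face of length $k$ the charge $8(k-6)$. When a big face $f$ shares an edge with a small face $g$, call the other two faces at the ends of that edge the *flanks*. In the following rules an outer face acts as a face of length at least 9.

- **R1:** If $g$ is a 3-face, then $f$ gives it 8.
- **R2:** If $g$ is a 4-face, then $f$ gives it 4, plus 2 for each short flank.
- **R3:** Suppose that $g$ is a 5-face and no flank is a 4-face. A 7-face gives it 2. An 8-face gives it 4, minus 1 for each flank that is a 5-face. A longer face gives it 4.
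- **R4:** Suppose that $g$ is a 5-face and some flank is a 4-face. Then $f$ gives it 2, except that a face of length at least 9 gives it 3 if the other flank is a 5-face.

We show that every inner face $f$ that is not exceptional ends with nonnegative charge. A 3-face receives 24. A 4-face with $j$ short neighbors receives $4(4-j)+4j=16$. A 6-face keeps charge 0.

**Case 1: $f$ is a 5-face.** Suppose that $f$ receives less than 8. Then it has at most three big neighbors.

Suppose first that its ring is $g,f_1,h_1,h_2,f_2$, where $g$ is a 4-face. Then $f_1$ and $f_2$ are big, and we may assume that $h_1$ is short. By (Q2), $h_1$ has length 5 or 6, and $h_2$ is outer or has length at least 8. If $h_1$ is a 6-face, then $h_2$ gives 4. If $h_1$ is a 5-face, then $h_2$ gives at least 3, and $f_1$ gives 3 by (Q4). Either way $f$ receives at least 8.

Suppose next that all short neighbors are 6-faces. Each 7-face gives 2, and each other big face gives 4. So the ring is 66777 or 67677, or omitting one face leaves 6666, 6667, or 6676, up to reversal. This contradicts Lemma 11.

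So $f$ is adjacent to a 5-face and to no 4-face. By (P1), no three consecutive short neighbors include a 5-face. If $f$ has just two big neighbors, then its ring is $xyBzB'$, and we may assume that $B$ gives less than 4. Then $xyBz$ is one of $5y7z$, $657z$, $6675$, $5y8z$, $658z$, $6685$, contrary to (P1).

Hence $f$ has three big neighbors, which give $2,2,2$ or $2,2,3$. Up to symmetry the ring is one of
$$5y777,\quad 5y778,\quad 57y77,\quad 57y78,\quad 577y8,\quad 58587.$$
Each contains a configuration of (P1).

**Blocks.** Now let $f$ have length $k\ge7$. Call an edge of $f$ *active* if its ring face is small, or is a 6-face next to a 4-face in the ring. Deleting the inactive edges splits the boundary of $f$ into *blocks*. We name a block by the lengths of its ring faces. A block with one vertex is *trivial*.

By (Q1) and (Q3), no four consecutive active edges include the edge of a 4-face. Indeed, up to reversal such a sequence would produce $44$, $4x4$, $x4y5$, $4x54$, $4x5y$, or $4664$.

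So if all edges are active, then all ring faces are 5-faces. In that case (P2) and (P3) give $k=8$, and $f$ gives exactly 16. Otherwise the nontrivial blocks, up to reversal, are as follows. The table shows what $f$ gives to each; a dash marks a block excluded by (Q4).

| block | 3 | $r$ pentagons | 4 | 45 | 46 | 646 | 465 | 645 | 545 | 455 |
|---|---|---|---|---|---|---|---|---|---|---|
| $k=7$ | 8 | $2r$ | 4 | 8 | 6 | 8 | 8 | – | – | – |
| $k=8$ | 8 | $2r+2$ | 4 | 8 | 6 | 8 | – | – | – | – |
| $k\ge9$ | 8 | $4r$ | 4 | 8 | 6 | 8 | 10 | 10 | 12 | 13 |

In each remaining case, suppose that $f$ gives more than $8(k-6)$.

**Case 2: $k=7$.** If a block is 3, or contains $4x$ or 555, then by (T3), (Q5), and (P3) it is the only nontrivial block, and it receives at most 8. So all nontrivial blocks are 4, 5, or 55. There must be three of them, and at most one is 5. If one is 55, we have (P4). Otherwise we have (Q8).

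**Case 3: $k=8$.** Compare each block with a payment of 2 per vertex. A block 3 receives 4 more, a block 45 receives 2 more, and a trivial block receives 2 less. No other block receives more. By (T2) there is at most one block 3.

Suppose that there is none. Then the blocks 45 outnumber the trivial blocks. As $k=8$, this forces a block 45 and no trivial block. Consider the ear of that block. Either $g_1$ is a 4-face or 5-face, or $g_1$ is a 6-face and $g_2$ is a 4-face. So one of these faces supplies $v_3$. The same holds at the other end of the ear. The list of blocks shows that the two chosen faces are neither consecutive nor separated by a single small face. This gives (Q6).

So there is a block 3, with ear $v_1\cdots v_6$. The number of trivial blocks is at most one more than the number of blocks 45.

Suppose that some $g_i$ is a 4-face, say with $i\le3$. It can supply either $v_2$ or $v_3$. By the bound on trivial blocks, the ear contains another nontrivial block. A small face of that block supplies some $v_j$ with $2\le j\le5$. For each $j$, one of our two choices gives (T4).

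Thus the small faces on the ear are 5-faces, and at most one block is trivial. We may assume that $g_1$ is a 5-face. If $g_4$ is too, they supply $v_3^2$. Otherwise $g_5$ is a 5-face, and so is $g_3$ or $g_2$. These supply $v_2v_4$ or $v_4^2$. In every case we have (T4).

**Case 4: $k\ge9$.** Let $\beta$ be the number of blocks other than 3, including trivial blocks. Let $\nu\le\beta$ be the number of blocks 455. By the table, $f$ gives at most $4(k-\beta)+\nu$. Hence
$$4\beta-\nu<48-4k.$$
By (P2), each block has at most six vertices. With (T2), this gives $\beta\ge2$. So $k\le10$.

If $k=10$, then $\beta=2$ and $\nu\ge1$. The six vertices of the ear of a block 455 receive at least 20. So they form a block 55555, or a block 3 and one of 555, 545, 455. This gives (Q7).

So $k=9$. If $\nu\ge1$, then the ear of a block 455 receives at least 12. It therefore has at least two small faces, which gives (Q7). Hence $\nu=0$ and $\beta=2$. By (T2), there is at most one block 3.

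Suppose that some block has at least five vertices. It contains 5555 and receives at most 20, so another block contains a small face. This gives (P5).

The only remaining possibility is a block 3 whose ear consists of blocks $v_1v_2v_3v_4$ and $v_5v_6v_7$. The first of these receives at least 9, and it is not 555, by (P6). So either $g_2$ is a 4-face, or $g_1g_2g_3$ is 465 or 564. In each case it supplies $v_2v_3$. A small face of the second block supplies $v_5$. This gives (T5).

**The total charge.** If $D$ is the sphere, then Euler's formula gives total charge $-96$, a contradiction. Otherwise it gives the inner faces total initial charge
$$16\ell-48-8\sum_h n_h,$$
where $h$ ranges over the outer faces.

An outer face $h$ gives at most 8 to each inner neighbor. If $n_h\ge2$, then its first two inner neighbors receive at most 10 together, since the first has an outer flank. So $h$ gives at most $8n_h-6$. If $n_h=1$, then its inner neighbor has two outer flanks. That neighbor is not a 3-face, since $D$ is rich and has no chord. So $h$ gives at most $4=8n_h-4$.

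Since $D$ is rich, some $n_h$ is at least 2. For $\ell\in\{3,4\}$, the final total is therefore at most $16\ell-48-(4\ell+2)<0$. No face is exceptional in these cases, so we have a contradiction.

For $\ell=2$, the final total is at most $-28$. So the exceptional face must exist and end with charge at most $-28$. It is therefore big, say of length $k$. It gives any two consecutive ring faces at most 10 if $k\le8$, and at most 11 if $k\ge9$. Its final charge is thus at least $3k-48$ or $5k/2-48$, respectively. Both bounds are at least $-27$, a contradiction. ∎

## 7 Efficient Algorithms

Sections 3–6 use only that $G$ is connected, cubic, and planar, and that it contains none of our good sets. So every cubic planar graph has a good set $K$ of bounded size that contains an edge and is connected in $G^2$.

To color $G^2$ from lists of size 7, find a vertex of degree at most 2 or such a set $K$. Form $G'$ as in Lemma 2, and color $(G')^2$ recursively. Then color the deleted vertex, or recolor $K$ by exhaustive search.

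Goodness can be tested in constant time, and each reduction changes only a bounded part of the graph. Maintaining a list of candidate sets, as in [3, Section 6], gives a linear running time. The algorithm needs neither an embedding nor the patch $D$.

## 8 Future Work

The next case of Wegner's conjecture is $\Delta=4$, where the predicted bound is 9. Our computations used palettes of size 4, which matches the size of a closed neighborhood in a cubic graph. We do not know a comparable method for larger degree. For background on this and related problems, see [12].

Planarity cannot simply be dropped from Theorem 1, since some cubic graphs have square $K_8$ [3]. It is natural to ask whether cliques are the only obstruction.

**Question.** *If $G$ is subcubic and $G^2$ contains no $K_8$, must $G^2$ be 7-choosable?*
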